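\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Main result A}
\newtheorem*{mainB}{Main result B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\renewcommand{\k}{\Bbbk}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

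\title{Test Modules for Interval Rank Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compression system attaches an interval rank invariant, and with it an interval replacement, to each persistence module over a finite poset.
The essential-cover theorem of Asashiba, Gauthier, and Liu gives a sufficient condition for two compression systems to have the same invariant.
We give a necessary and sufficient condition, valid over every field.
To each interval and each compression system we attach an explicit test module, and we prove that two interval ranks agree on all modules as soon as they agree on their two test modules.
The underlying functors are then naturally isomorphic.
The proof reduces the problem to Gassmann equivalence in a finite group, and it leads to coincidences that no chain of essential covers explains.
We also determine the intervals whose generalized rank can be computed on a zigzag.
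For every other interval, the restrictions to all zigzags together fail to determine the generalized rank.
\end{abstract}

\section{Introduction}

Persistent homology turns a filtered space into a \emph{persistence module}, that is, a functor from a poset to finite-dimensional vector spaces over a field $\k$.
Over a totally ordered set or a zigzag, such a module is described by its barcode.
Over most other posets no comparable description exists, and one works with numerical invariants indexed by intervals.
The best known of these is the generalized rank invariant of Kim and M\'emoli \cite{KM}.

Let $\bP$ be a finite poset.
Building on \cite{AENY}, Asashiba, Gauthier, and Liu \cite{AGL} placed this invariant in a large family.
A \emph{compression system} $\xi$ provides, for each interval $I$ of $\bP$, an order-preserving map $\xi_I\colon I^\xi\to\bP$ from a finite connected poset.
The $I$-\emph{rank} $\rank_I^\xi M$ counts the constant direct summands of the restriction $\xi_I^*M$, and M\"obius inversion of these numbers gives the \emph{interval replacement} of $M$.
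The system $\tot$ of inclusions $I\hookrightarrow\bP$ gives the generalized rank.

Different systems may define the same invariant, and one would like to compute with the cheapest of them.
The essential-cover theorem \cite[Main result B]{AGL} shows that $\rank_I^\xi=\rank_I^\kappa$ when $\kappa_I$ factors through $\xi_I$ and some matrix formula for $\rank_I^\xi$ lifts along this factorization.
It does not apply when neither map factors through the other.
Moreover, its hypothesis asks for a formula that is valid on \emph{all} modules, and no procedure is given for deciding whether a liftable formula exists.

\subsection{Purposes}

Our first purpose is to decide exactly when two compression systems have the same interval ranks.
We attach to every order-preserving map $f\colon Z\to\bP$ from a finite connected poset a \emph{test module} $T_f$ (Definition~\ref{dfn:test}).
A basis of $T_f(u)$ consists of the pairs $(x,y)$ such that $x$ is a connected component of $\{z\mid f(z)\le u\}$, $y$ is a connected component of $\{z\mid f(z)\ge u\}$, and $x\times y$ lies in the same component of $\{(z,z')\mid f(z)\le f(z')\}$ as the diagonal.
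We write $T_I^\xi$ for $T_{\xi_I}$.

\begin{mainA}[Theorem~\ref{thm:main}]
Let $\xi$ and $\kappa$ be compression systems and $I$ an interval of $\bP$. Over any field, the following are equivalent.
\begin{enumerate}
\item $\rank_I^\xi M=\rank_I^\kappa M$ for every persistence module $M$.
\item $\rank_I^\xi M=\rank_I^\kappa M$ for the two modules $M=T_I^\xi$ and $M=T_I^\kappa$.
\item The functors $M\mapsto\Img(\varprojlim\xi_I^*M\to\varinjlim\xi_I^*M)$ and $M\mapsto\Img(\varprojlim\kappa_I^*M\to\varinjlim\kappa_I^*M)$ are naturally isomorphic.
\end{enumerate}
In particular, $\xi$ and $\kappa$ give the same interval replacement of every module if and only if \textup{(2)} holds for every $I$.
\end{mainA}

No relation between $\xi_I$ and $\kappa_I$ is assumed.
Since $T_I^\tot$ is the interval module of $I$, the single module $T_I^\xi$ decides whether $\xi$ computes the generalized rank at $I$.

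Our second purpose is to find the exact range of the reduction to zigzag persistence, which is the principal application of essential covers.
For a finite connected poset $S$ and $u\in S$, let $c(u)$ be the number of connected components of $S_{<u}=\{v\mid v<u\}$, and set
\begin{equation}\label{eq:beta}
\beta(S)=1+\sum_{u\in S}\bigl(c(u)-1\bigr).
\end{equation}
We call $S$ \emph{consecutive} if its minimal elements can be listed so that, for each $u\in S$, those which are $\le u$ occupy consecutive positions.

\begin{mainB}[Theorem~\ref{thm:zigzag} and Corollary~\ref{cor:zigzag}]
For an interval $I$ of $\bP$, the following are equivalent.
\begin{enumerate}
\item $I$ has a zigzag essential cover relative to $\tot$.
\item The barcodes of the restrictions of $M$ to all zigzags in $\bP$ determine $\rank_I^\tot M$.
\item $\beta(I)=\beta(I\op)=0$, and both $I$ and $I\op$ are consecutive.
\end{enumerate}
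For trees in place of zigzags, and isomorphism classes in place of barcodes, the same holds with \textup{(3)} replaced by $\beta(I)=\beta(I\op)=0$.
\end{mainB}

\subsection{Related works}

Sufficient conditions for a restriction to preserve the generalized rank were given by Dey, Kim, and M\'emoli \cite{DKM} on 2D-grids.
For general posets, such conditions were given in terms of initial and final functors by Br\"ustle, Desrochers, and Leblanc \cite{BDL1,BDL2} and by Dey and Lesnick \cite{DL}.
The closest converse known to us is \cite[Proposition~D]{BDL1}: a \emph{full} subposet that preserves the generalized rank is initial and final.
It is noted there that this fails without fullness.
Main result A allows arbitrary order-preserving maps on both sides.

Kinser \cite{K1,K2} constructed rank functors of quiver representations, showed that they respect the pointwise tensor product, and classified those induced by rooted trees over a rooted tree quiver.
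We take from him the use of tensor products and of the largest quotient with injective structure maps.
The trace argument in Lemma~\ref{lem:perm} follows the pattern of Benson and Carlson \cite{BC}.
The passage to Sylow fixed points resembles the Brauer construction \cite{Bro}, and forming the group of tensor automorphisms of a functor is the basic device of Tannaka duality \cite{DM}.
Subgroups with equal permutation characters go back to Gassmann \cite{Gas}.

By \cite[Section~5]{AGL} and adjunction, an interval rank is an integer combination of functions $\dim\Hom(C,-)$.
Auslander's theorem that such functions determine $C$ \cite{Aus} therefore turns condition (1) of Main result A into an isomorphism problem for modules.
That argument gives neither (2) nor (3), since functors with equal dimension functions need not be isomorphic.

On 2D-grids, every generalized rank is computed by a zigzag; see \cite{DKM} and \cite[Corollary~6.16]{AGL}.
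Clause, Kim, and M\'emoli \cite{CKM} study the collection of barcodes along all zigzag paths, which on $\mathbb Z^2$ consequently determines the generalized rank of each finite interval.
For other posets, Dey and Xin \cite{DX} unfold the poset into a zigzag and then perform further computations with the original module.
Asashiba and Liu \cite{AL} use zigzags and trees as essential covers for interval multiplicities.
In Main result B, the construction of a cover uses the initial scaffolds of \cite{DL} and the gluing of an initial and a final part found in \cite{BDL1,DL}.
The new part is the criterion and its necessity.

\subsection{Our contributions}

\begin{enumerate}
\item We replace the sufficient condition of \cite[Corollary~6.12]{AGL} by a necessary and sufficient condition on four integers, each computable by linear algebra of polynomial size (Theorem~\ref{thm:main}). The same test recognizes essential covers (Corollary~\ref{cor:ess}).
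\item We show that the answer can depend on the characteristic, and that two systems can have the same invariant without being linked by essential covers (Example~\ref{exm:gassmann}).
\item We classify the intervals that admit a zigzag or a tree as an essential cover, for the total and the source-sink compressions (Corollary~\ref{cor:zigzag}). Every grid with at least three nontrivial factors has an interval that admits neither, relative to $\tot$ (Example~\ref{exm:grids}).
\end{enumerate}
We also characterize the \emph{inequality} $\rank_I^\xi\le\rank_I^\kappa$, but only when $I^\kappa$ is simply connected (Corollary~\ref{cor:ineq}).

\subsection{Organization}

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:test} defines the test modules.
Section~\ref{sec:split} studies tensor products and finite coverings.
Main results A and B are proved in Sections~\ref{sec:compare} and~\ref{sec:zigzag}, respectively.
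Section~\ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

We express interval ranks through a pairing between sections and cosections, and we recall the facts about coverings that will be needed.

Throughout, $\k$ is a field of characteristic $p\ge0$.
All posets are finite, and connected posets are nonempty.
For a poset $Z$, we write $\md\k[Z]$ for the category of functors $L$ from $Z$ to finite-dimensional vector spaces, and $L_{w,z}\colon L(z)\to L(w)$ for the structure maps.
Tensor products are taken pointwise, and $D$ is the $\k$-duality.
The constant module with value $\k$ is denoted by $V_Z$.
If $Z$ is connected, then $V_Z$ is indecomposable, and $d_L(V_Z)$ denotes its multiplicity as a direct summand of $L$.
A poset is a \emph{tree} (resp.\ a \emph{zigzag}) if the underlying graph of its Hasse quiver is a tree (resp.\ a path).
Minimal elements are called \emph{sources}.

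\subsection{Diagrams and their ranks}

\begin{dfn}
A \emph{diagram} in $\bP$ is an order-preserving map $f\colon Z\to\bP$ with $Z$ connected.
For $M\in\md\k[\bP]$ we set $f^*M=M\circ f$ and $\rank^fM=d_{f^*M}(V_Z)$.

An \emph{interval} is a connected convex full subposet.
A \emph{compression system} $\xi$ is a family of diagrams $\xi_I\colon I^\xi\to\bP$, indexed by the intervals, such that the image of $\xi_I$ lies in $I$ and contains all minimal and maximal elements of $I$.
We set $\rank_I^\xi=\rank^{\xi_I}$.
\end{dfn}

Let $Z$ be connected and $L\in\md\k[Z]$.
A \emph{section} of $L$ is a morphism $\sigma\colon V_Z\to L$, that is, a compatible family of vectors $\sigma_z\in L(z)$.
A \emph{cosection} is a morphism $\tau\colon L\to V_Z$.
The scalar $\pair\tau\sigma=\tau_z(\sigma_z)$ is independent of $z$.
A section or cosection is \emph{null} if all its pairings vanish.

Let $\Theta(L)$ be the space of sections modulo null sections.
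Then $\Theta$ is a $\k$-linear functor, naturally isomorphic to $\Img(\varprojlim\to\varinjlim)$, and $D\Theta(L)$ is the space of cosections modulo null cosections.
We often use the same letter for a section or cosection and its class.
Sections $\sigma_1,\dots,\sigma_r$ and cosections $\tau_1,\dots,\tau_r$ whose pairing matrix is the identity are the same as a morphism $V_Z^r\to L$ with a retraction.
This gives the known equality
\[
\dim\Theta(L)=d_L(V_Z);
\]
see \cite{CL} and \cite[Lemma~3.19]{AGL}.
For a diagram $f$ we set $\Theta_f(M)=\Theta(f^*M)$, so that $\rank^fM=\dim\Theta_f(M)$.

If $\sigma'$ is a section of $L'$ and $\tau$ is a cosection of $L\otimes L'$, then $\tau(-\otimes\sigma')$ is a cosection of $L$.
Hence a tensor product of sections is null if one factor is null.
We obtain natural associative \emph{product maps}
\begin{equation}\label{eq:product}
\Theta(L)\otimes\Theta(L')\to\Theta(L\otimes L').
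\end{equation}

\subsection{Set-valued functors and coverings}\label{ssec:sets}

Let $X$ be a functor from a connected poset $Z$ to finite sets, and let $\k X$ be its linearization.
The structure maps generate an equivalence relation on $\bigsqcup_zX(z)$.
Its classes are subfunctors, called the \emph{components} of $X$.
The sum of coefficients is a cosection $\varepsilon$ of $\k X$, and we call $\pair\varepsilon\sigma$ the \emph{mass} of a section $\sigma$.

If $X$ is connected, then every cosection of $\k X$ is a multiple of $\varepsilon$.
In that case the class of a section is determined by its mass, and $\Theta(\k X)$ has dimension $1$ or $0$ according to whether a section of nonzero mass exists.

A functor $E$ from $Z$ to finite sets is a \emph{covering} if all its structure maps are bijective.
After choosing a base point $z_*$, coverings correspond to finite sets with an action of the fundamental group $\pi_1(Z,z_*)$, and components correspond to orbits.
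We also regard $E$ as the projection $q\colon Z'\to Z$, where $Z'=\bigsqcup_zE(z)$ is ordered by placing each element below its images.

A covering is \emph{admissible} if it is connected and its degree $|E(z_*)|$ is nonzero in $\k$.
In that case we also call $fq$ an admissible covering of a diagram $f\colon Z\to\bP$.
For a connected covering $E$, all coefficients of a section of $\k E$ are equal.
Hence $\Theta(\k E)\ne0$ if and only if $E$ is admissible.

\section{Test modules and transfers}\label{sec:test}

We introduce two modules that represent sections and cosections along a diagram.
The test module is a direct summand of their tensor product.
In this section $f\colon Z\to\bP$ is a diagram.

\subsection{Test modules}

\begin{ntn}
For $u\in\bP$, let $X_f(u)$ and $Y_f(u)$ be the sets of connected components of the full subposets $\{z\mid f(z)\le u\}$ and $\{z\mid f(z)\ge u\}$, respectively.
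Inclusion of components makes $X_f$ a covariant and $Y_f$ a contravariant functor.
We set
\[
L_f=\k X_f,\qquad U_f=D(\k Y_f).
\]
Thus $U_f(u)$ is the space of functions on $Y_f(u)$.
Let $\delta\colon L_f\to L_f\otimes L_f$ be given by $x\mapsto x\otimes x$ for $x\in X_f(u)$, and let $\mu\colon U_f\otimes U_f\to U_f$ be the multiplication of functions.
\end{ntn}

The module $f^*L_f$ has a canonical section $x^f$, whose value at $z$ is the component of $z$ in $X_f(f(z))$.
The module $f^*U_f$ has a canonical cosection $y^f$, given at $z$ by evaluation at the component of $z$ in $Y_f(f(z))$.

For a section $\sigma$ of $f^*M$, there is a unique morphism $\hat\sigma\colon L_f\to M$ with $\hat\sigma x^f=\sigma$.
It sends $x\in X_f(u)$ to $M_{u,f(z)}\sigma_z$ for any $z\in x$.
Dually, for a cosection $\tau$ of $f^*M$, there is a unique morphism $\hat\tau\colon M\to U_f$ with $y^f\hat\tau=\tau$.

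Let $C_f$ be the full subposet $\{(z,z')\mid f(z)\le f(z')\}$ of $Z\times Z$, and let $\Delta_f$ be its component containing the diagonal.
For $x\in X_f(u)$ and $y\in Y_f(u)$, the set $x\times y$ is a connected subset of $C_f$.

\begin{dfn}\label{dfn:test}
The \emph{test module} $T_f\in\md\k[\bP]$ is defined as follows.
The space $T_f(u)$ has as a basis the pairs $(x,y)\in X_f(u)\times Y_f(u)$ with $x\times y\subseteq\Delta_f$.
For $u\le v$, the structure map is
\[
(x,y)\longmapsto\sum_{y'\in Y_f(v),\ y'\subseteq y}(x',y'),
\]
where $x'$ is the element of $X_f(v)$ containing $x$.
\end{dfn}

For each component $\Lambda$ of $C_f$, define a morphism $\eta_\Lambda\colon L_f\to U_f$ by setting $\eta_\Lambda(x)(y)=1$ if $x\times y\subseteq\Lambda$, and $\eta_\Lambda(x)(y)=0$ otherwise.
We put
\[
\rho_\Lambda=(1\otimes\mu)(1\otimes\eta_\Lambda\otimes1)(\delta\otimes1)\colon L_f\otimes U_f\to L_f\otimes U_f.
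\]

\begin{lem}\label{lem:test}
\begin{enumerate}
\item The $\eta_\Lambda$ form a basis of $\Hom(L_f,U_f)$. The scalar $\pair{y^f}{\eta_\Lambda x^f}$ is $1$ for $\Lambda=\Delta_f$ and $0$ otherwise.
\item The $\rho_\Lambda$ are orthogonal idempotents with sum $1$, and $T_f=\Img\rho_{\Delta_f}$.
\item $\rank^fT_f\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Morphisms $L_f\to U_f$ correspond to sections of $f^*U_f$.
These are the functions on $C_f$ that take equal values at comparable pairs having one coordinate in common.
Any relation $(z,z')\le(w,w')$ in $C_f$ passes through $(z,w')\in C_f$.
So these functions are exactly those that are constant on components, and $\eta_\Lambda$ corresponds to the indicator function of $\Lambda$.
Pairing with $y^f$ is evaluation on the diagonal.

(2) Identify $(x,y)$ with the tensor product of $x$ and the indicator function of $y$.
Then $\rho_\Lambda$ is the projection onto the span of the pairs with $x\times y\subseteq\Lambda$.

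(3) Let $\mathbf 1$ be the section of $f^*U_f$ given by the constant function $1$.
The section $\rho_{\Delta_f}(x^f\otimes\mathbf 1)$ of $f^*T_f$ has pairing $1$ with the restriction of $\varepsilon\otimes y^f$.
\end{proof}

\subsection{Transfers}

The next notion is a linear substitute for a factorization of one diagram through another.

\begin{dfn}
Let $f$ and $h$ be diagrams in $\bP$.
A \emph{transfer} from $f$ to $h$ is a pair $(a,b)\in\Theta_h(L_f)\times D\Theta_h(U_f)$ such that
\[
\pair b{\eta a}=\pair{y^f}{\eta x^f}\qquad\text{for all }\eta\in\Hom(L_f,U_f).
\]
\end{dfn}

\begin{lem}\label{lem:transfer}
Let $(a,b)$ be a transfer from $f$ to $h$.
Then $\rank^fM\le\rank^hM$ for all $M$.
On the full subcategory of modules for which equality holds, $\sigma\mapsto\hat\sigma a$ induces a natural isomorphism $\varphi\colon\Theta_f\to\Theta_h$, and $\tau\varphi^{-1}=b\hat\tau$ for every cosection $\tau$.
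\end{lem}

\begin{proof}
For a section $\sigma$ and a cosection $\tau$ of $f^*M$, we have
\begin{equation}\label{eq:transfer}
\pair{b\hat\tau}{\hat\sigma a}=\pair{y^f}{\hat\tau\hat\sigma x^f}=\pair\tau\sigma.
\end{equation}
Choose $\sigma_i$ and $\tau_i$ representing dual bases of $\Theta_f(M)$ and $D\Theta_f(M)$.
By \eqref{eq:transfer}, the pairing matrix of the $\hat\sigma_ia$ and the $b\hat\tau_i$ is the identity.
This proves the inequality.

If the ranks are equal, these families are bases of $\Theta_h(M)$ and $D\Theta_h(M)$.
Then \eqref{eq:transfer} shows that $\hat\sigma a=0$ for null $\sigma$.
Thus $\varphi$ is well defined and bijective, and the formula for $\tau\varphi^{-1}$ is \eqref{eq:transfer}.
Naturality follows from $\widehat{\psi\sigma}=\psi\hat\sigma$ for a morphism $\psi\colon M\to M'$.
\end{proof}

\section{Tensor products and coverings}\label{sec:split}

The product maps \eqref{eq:product} need not be bijective.
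We show that they become bijective on the modules we need after passing to an admissible covering.
The original functor is then recovered by taking invariants of a finite group.

\subsection{Split modules}

\begin{dfn}
Let $Z$ be connected.
A module $N\in\md\k[Z]$ is \emph{negligible} if $\Theta(N\otimes L')=0$ for all $L'\in\md\k[Z]$.
A module is \emph{split} if it is isomorphic to $V_Z^r\oplus N$ with $r\ge0$ and $N$ negligible.
A diagram $h$ \emph{splits} $M\in\md\k[\bP]$ if $h^*M$ is split.
\end{dfn}

The tensor product of a negligible module with any module is negligible.
Hence split modules are closed under direct sums and tensor products.
By the Krull--Schmidt theorem, they are also closed under direct summands.
If $L$ is split, then \eqref{eq:product} is bijective, because this is so for $L=V_Z$ and for negligible $L$.

\begin{lem}\label{lem:perm}
Let $X$ be a functor from a connected poset $Z$ to finite sets.
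\begin{enumerate}
\item If every section of $\k X$ has mass $0$, then $\k X$ is negligible.
\item There are a covering $E$, possibly empty, and a negligible module $N$ with $\k X\cong\k E\oplus N$. The same holds for $D(\k Y)$, where $Y$ is a contravariant functor from $Z$ to finite sets.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sigma$ be a section and $\tau$ a cosection of $\k X\otimes L'$.
Write $\sigma_z=\sum_{x\in X(z)}x\otimes w_x$.
Applying the diagonal $x\mapsto x\otimes x$ and then $1\otimes\tau$ gives a section of $\k X$ with values $\sum_x\tau_z(x\otimes w_x)\,x$.
Its mass is $\pair\tau\sigma$, which is therefore $0$.

(2) By (1), we may assume that $X$ is connected and that $\k X$ has a section $s$ of mass $1$.
Consider families of equivalence relations on the sets $X(z)$ with the following property: for all $z\le w$, two elements of $X(z)$ are equivalent if and only if their images in $X(w)$ are equivalent.
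Such families exist and are closed under intersection.
Let $E$ be the quotient of $X$ by the smallest one.
Then $E$ is connected and has injective structure maps.
Moreover,
\begin{equation}\label{eq:universal}
\text{every morphism from $\k X$ to a module with injective structure maps factors through $\k E$,}
\end{equation}
because having the same image under such a morphism defines a family of the above kind.

Let $\bar s$ be the image of $s$ in $\k E$.
By injectivity and connectedness, all elements of $E$ have the same coefficient $\lambda$ in $\bar s$, and $\lambda\ne0$ since the mass is $1$.
An element outside the image of a structure map would have coefficient $0$.
Hence $E$ is a covering.
Send $e\in E(z)$ to $\lambda^{-1}$ times the part of $s_z$ supported on the class $e$.
This is a morphism $\k E\to\k X$, since the structure maps of $E$ are injective, and it is a right inverse of the projection.
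Thus $\k X\cong\k E\oplus N$, where $N$ is the kernel of the projection.

Suppose that $N\otimes L'$ has a section $\sigma$ and a cosection $\tau$ with $\pair\tau\sigma=1$.
Write $\sigma_z=\sum_iv_i\otimes w_i$.
The maps
\[
\phi_z(v)=\sum_i\tau_z(v\otimes w_i)\,v_i\qquad(v\in N(z))
\]
form an endomorphism $\phi$ of $N$, namely $1\otimes\sigma$ followed by $\tau$ on the first and third factors.
Each $\phi_z$ has trace $1$, so $\phi$ is not nilpotent.
If a structure map kills $v$, then $\tau_z(v\otimes w_i)=0$ for all $i$, and hence $\phi_z(v)=0$.
For large $n$, the map $\phi$ is bijective on the nonzero module $\Img\phi^n$.
This module therefore has injective structure maps.
But the composite $\k X\to N\to\Img\phi^n$ does not vanish on $N$, contrary to \eqref{eq:universal}.
Hence $N$ is negligible.

For $D(\k Y)$, apply the result over $Z\op$ and dualize.
Duality preserves negligibility, and the dual of a linearized covering of $Z\op$ is a linearized covering of $Z$.
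\end{proof}

\subsection{Splitting by an admissible covering}

\begin{lem}\label{lem:pullback}
Let $q\colon Z'\to Z$ be an admissible covering.
Then $q^*$ preserves negligible modules and split modules.
Pulling back sections and cosections induces natural injections
\[
\Theta(L)\to\Theta(q^*L),\qquad D\Theta(L)\to D\Theta(q^*L).
\]
They preserve the pairing and are compatible with tensor products. They are bijective if $L$ is split.
\end{lem}

\begin{proof}
For $L'\in\md\k[Z']$, define $q_!L'\in\md\k[Z]$ by $(q_!L')(z)=\bigoplus_{q(z')=z}L'(z')$.
A section and a cosection of $q^*L\otimes L'$ assemble to a section and a cosection of $L\otimes q_!L'$.
Their pairing is multiplied by $\deg q$, which is nonzero in $\k$.
This proves the first assertion.

A cosection $\tau'$ of $q^*L$ gives a cosection $\tau$ of $L$ with $\tau_z=\sum_{q(z')=z}\tau'_{z'}$, and $\pair\tau\sigma=\deg q\cdot\pair{\tau'}{q^*\sigma}$.
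Hence null sections pull back to null sections, and likewise for cosections.
Pullback preserves the pairing, so the induced maps are injective.
The remaining assertions are immediate.
\end{proof}

A deck transformation of $q$ permutes the values of a section or cosection of $q^*L$ within the fibres of $q$.
It therefore acts on $\Theta(q^*L)$, naturally in $L$ and compatibly with \eqref{eq:product}, and it fixes the classes pulled back from $Z$.

\begin{prp}\label{prp:sylow}
Let $M_1,\dots,M_n\in\md\k[\bP]$, each of the form $\k X$ or $D(\k Y)$.
Let $\cU$ be the full subcategory of direct summands of tensor products of copies of these modules.
Let $f\colon Z\to\bP$ be a diagram and $z_*\in Z$.
Then there are an admissible covering $q\colon Z_0\to Z$ and a group $W$ of deck transformations, with $|W|$ nonzero in $\k$, such that $f_0=fq$ has the following properties.
\begin{enumerate}
\item The diagram $f_0$ splits every $M\in\cU$.
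\item For $M\in\cU$, pullback gives isomorphisms $\Theta_f(M)\cong\Theta_{f_0}(M)^W$ and $D\Theta_f(M)\cong(D\Theta_{f_0}(M))^W$.
\item If $z_1,z_2\in q^{-1}(z_*)$ and $(z_1,z_2)\in\Delta_{f_0}$, then $z_1=z_2$.
\end{enumerate}
\end{prp}

\begin{proof}
Write $f^*M_i\cong\k E_i\oplus N_i$ as in Lemma~\ref{lem:perm}.
Let $G$ be the finite permutation group induced by $\pi_1(Z,z_*)$ on $\bigsqcup_iE_i(z_*)$.
Let $Q$ be a Sylow $p$-subgroup of $G$, with $Q=1$ if $p=0$.
We take for $q$ the covering with fibre $G/Q$, and for $W$ its deck transformation group $N_G(Q)/Q$.

It suffices to prove (1) and (2) when $M$ is a tensor product of copies of the $M_i$.
Then $f^*M$ is the direct sum of a negligible module and of modules $\k O$, where $O$ is the covering given by a transitive $G$-set.
By Lemma~\ref{lem:pullback}, we only need to consider $\k O$.

(1) The components of $q^*O$ correspond to the $Q$-orbits in $O$.
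A fixed point contributes a copy of $V_{Z_0}$.
Any other orbit has size divisible by $p$, and contributes a negligible module by Lemma~\ref{lem:perm}(1).
Hence $q^*\k O$ is split, and $\Theta(q^*\k O)$ is the permutation module of $W$ on the fixed point set $O^Q$.

(2) By Sylow's theorems, $O^Q$ is nonempty exactly when $|O|$ is nonzero in $\k$, that is, exactly when $\dim\Theta(\k O)=1$.
In that case $N_G(Q)$ is transitive on $O^Q$, by the conjugacy of Sylow subgroups in a point stabilizer.
So the $W$-invariants in $\Theta(q^*\k O)$ and in its dual both have dimension $\dim\Theta(\k O)$.
The injections of Lemma~\ref{lem:pullback} are therefore onto these invariants.

(3) Choose a walk from $(z_1,z_1)$ to $(z_1,z_2)$ in $C_{f_0}$.
Its image in $C_f$ is a closed walk at $(z_*,z_*)$, whose two coordinates are closed walks $\gamma$ and $\gamma'$ in $Z$.
By construction, $\gamma z_1=z_1$ and $\gamma'z_1=z_2$.

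Let $\iota\colon\k E_i\to f^*M_i$ and $r\colon f^*M_i\to\k E_i$ be the inclusion and the projection.
The maps
\[
r_{z'}\,(M_i)_{f(z'),f(z)}\,\iota_z\colon\k E_i(z)\to\k E_i(z')\qquad((z,z')\in C_f)
\]
form a morphism between the pullbacks of $\k E_i$ along the two projections $C_f\to Z$.
This morphism commutes with transport along our closed walk, and it is the identity at $(z_*,z_*)$.
Hence $\gamma$ and $\gamma'$ act in the same way on every $E_i(z_*)$.
They thus have the same image in $G$, and $z_1=z_2$.
\end{proof}

\section{Comparing interval ranks}\label{sec:compare}

We now prove Main result A.
We first show that a nonzero rank on a test module produces transfers.
We then use these transfers to construct a finite group, in which the four ranks of the two test modules count double cosets.

\subsection{The rank of a test module}

Let $f$ and $h$ be diagrams such that $h$ splits $L_f$ and $U_f$.
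We use the product maps to identify $\Theta_h$ of a tensor product of these modules with the tensor product of the values of $\Theta_h$.
We set
\begin{align*}
\mathcal A&=\{a\in\Theta_h(L_f)\mid a\ne0,\ \delta a=a\otimes a\},\\
\mathcal B&=\{b\in D\Theta_h(U_f)\mid b\ne0,\ b\mu=b\otimes b\},\\
\Omega_h(f)&=\{(a,b)\in\mathcal A\times\mathcal B\mid\pair b{\eta_{\Delta_f}a}\ne0\}.
\end{align*}
A cosection of $h^*U_f$ is a section of $\k(h^*Y_f)$ over the opposite poset, so it has a mass and a support.

\begin{lem}\label{lem:points}
\begin{enumerate}
\item The set $\mathcal A$ is a basis of $\Theta_h(L_f)$. It consists of the classes of the sections of mass $1$ supported on a single component of $h^*X_f$. Likewise, $\mathcal B$ is a basis of $D\Theta_h(U_f)$, with the same description in terms of $h^*Y_f$.
\item Every element of $\Omega_h(f)$ is a transfer from $f$ to $h$.
\item Let $(b^\vee)_{b\in\mathcal B}$ be the basis of $\Theta_h(U_f)$ dual to $\mathcal B$. The vectors $a\otimes b^\vee$ with $(a,b)\in\Omega_h(f)$ form a basis of $\Theta_h(T_f)$.
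\end{enumerate}
\end{lem}

\begin{proof}
We have $\Theta_h(L_f)=\bigoplus_C\Theta(\k C)$, where $C$ runs over the components of $h^*X_f$.
By Subsection~\ref{ssec:sets}, each nonzero summand is spanned by the unique class $a_C$ of mass $1$.
Since $\k C$ is split, $\Theta(\k C\otimes\k C)$ is spanned by $a_C\otimes a_C$.
Thus $\delta a_C$ is a multiple of $a_C\otimes a_C$, and pairing with $\varepsilon\otimes\varepsilon$ shows that the two are equal.
Comparing coefficients shows that no other nonzero linear combination of the $a_C$ lies in $\mathcal A$.
The proof for $\mathcal B$ is dual.

By the definition of $\mathcal B$, we have $\mu(v\otimes b^\vee)=\pair bv\,b^\vee$ for all $v\in\Theta_h(U_f)$.
Therefore
\[
\rho_\Lambda(a\otimes b^\vee)=\pair b{\eta_\Lambda a}\;a\otimes b^\vee\qquad(a\in\mathcal A,\ b\in\mathcal B).
\]
By Lemma~\ref{lem:test}(2), for each pair $(a,b)$ exactly one of the scalars $\pair b{\eta_\Lambda a}$ is $1$, and the others are $0$.
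Assertions (2) and (3) now follow from Lemma~\ref{lem:test}(1) and (2).
\end{proof}

This already settles inequalities when the larger rank comes from a simply connected poset, such as a tree or a zigzag.

\begin{cor}\label{cor:ineq}
Let $f$ and $g$ be diagrams, and assume that the domain of $g$ is simply connected.
Then $\rank^fM\le\rank^gM$ for all $M$ if and only if $\rank^gT_f\ne0$.
\end{cor}

\begin{proof}
Necessity follows from Lemma~\ref{lem:test}(3).
All coverings of the domain of $g$ are trivial, so $g$ splits $L_f$ and $U_f$ by Lemma~\ref{lem:perm}.
Sufficiency follows from Lemmas~\ref{lem:points} and~\ref{lem:transfer}.
\end{proof}

In general, we must lift these transfers to a covering $f_0=fq$.
The map $q$ induces morphisms $X_{f_0}\to X_f$ and $Y_{f_0}\to Y_f$, and hence
\[
q_L=\widehat{q^*x^f}\colon L_{f_0}\to L_f,\qquad q_U=\widehat{q^*y^f}\colon U_f\to U_{f_0}.
\]

\begin{lem}\label{lem:lift}
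Let $f_0=fq$ be as in Proposition~\ref{prp:sylow}, and let $h$ be a diagram that splits $L_f$, $U_f$, $L_{f_0}$, and $U_{f_0}$.
For each $(a,b)\in\Omega_h(f)$, there is $(a_0,b_0)\in\Omega_h(f_0)$ with $q_La_0=a$ and $b_0q_U=b$.
\end{lem}

\begin{proof}
Define a section $\sigma$ of $f^*L_{f_0}$ and a cosection $\tau$ of $f^*U_{f_0}$ by
\[
\sigma_z=\sum_{q(z')=z}x^{f_0}_{z'},\qquad\tau_z=\sum_{q(z')=z}y^{f_0}_{z'}.
\]
Put $\eta=\eta_{\Delta_{f_0}}$.
Evaluated at $z_*$, the pairing $\pair\tau{\eta\sigma}$ counts the pairs of points over $z_*$ that lie in $\Delta_{f_0}$.
By Proposition~\ref{prp:sylow}(3), it equals $\deg q$.
Since $(a,b)$ is a transfer, we obtain
\[
\pair{b\hat\tau}{\eta\hat\sigma a}=\pair{y^f}{\hat\tau\eta\hat\sigma x^f}=\deg q\ne0.
\]
Expand $\hat\sigma a$ and $b\hat\tau$ in the bases given by Lemma~\ref{lem:points}(1) for $f_0$.
Some basis elements $a_0$ and $b_0$ occurring with nonzero coefficients satisfy $\pair{b_0}{\eta a_0}\ne0$.
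Thus $(a_0,b_0)\in\Omega_h(f_0)$.

Represent $a$ by a section supported on a component $C$ of $h^*X_f$.
The morphism $\hat\sigma$ sends each $x\in X_f(u)$ to a sum of elements of $X_{f_0}(u)$ lying over $x$.
Hence the component of $h^*X_{f_0}$ that carries $a_0$ is mapped into $C$.
So $q_La_0$ is represented by a section of mass $1$ supported on $C$, which gives $q_La_0=a$.
The equality $b_0q_U=b$ is dual.
\end{proof}

\subsection{A finite group attached to two diagrams}

Fix diagrams $f$ and $g$.
Let $\cU$ be the category of Proposition~\ref{prp:sylow} for the four modules $L_f$, $U_f$, $L_g$, $U_g$.
It contains $T_f$ and $T_g$.
Applying that proposition to $f$ and to $g$ gives admissible coverings $f_0=fq$ and $g_0$, with groups $W_f$ and $W_g$.
Let $\Phi_f$ and $\Phi_g$ be the restrictions of $\Theta_{f_0}$ and $\Theta_{g_0}$ to $\cU$.
Their product maps are bijective.

By a \emph{tensor isomorphism} between such functors we mean a natural isomorphism that commutes with the product maps.
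A tensor isomorphism $\varphi$ sends a pair $(a,b)$ to $(\varphi a,b\varphi^{-1})$.
It preserves the sets $\mathcal A$, $\mathcal B$, and $\Omega$, since these are defined by morphisms in $\cU$ and product maps.
The pair
\[
o_f=(q^*x^f,q^*y^f)
\]
belongs to $\Omega_{f_0}(f)$.
We define $o_g\in\Omega_{g_0}(g)$ in the same way.

\begin{lem}\label{lem:tensoriso}
Assume that $\rank^gT_f\ne0$ and $\rank^fT_g\ne0$.
Then $\Omega_{g_0}(f)$ is nonempty, and each of its elements is the image of $o_f$ under a tensor isomorphism $\Phi_f\to\Phi_g$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:points}(3) and~\ref{lem:pullback}, we have $|\Omega_{g_0}(f)|=\rank^{g_0}T_f\ge\rank^gT_f>0$.
By Proposition~\ref{prp:sylow}, there is an admissible covering $h$ of $g_0$ that splits $L_{f_0}$ and $U_{f_0}$.
By Lemma~\ref{lem:pullback}, $h$ also splits every module in $\cU$, and pullback is a tensor isomorphism $\Phi_g\to\Theta_h|_\cU$.
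We identify these two functors.

Let $(a,b)\in\Omega_{g_0}(f)$, and choose $(a_0,b_0)$ by Lemma~\ref{lem:lift}.
It is a transfer from $f_0$ to $h$, so $\dim\Phi_f(M)\le\dim\Phi_g(M)$ for $M\in\cU$.
Interchanging $f$ and $g$ gives the opposite inequality.
By Lemma~\ref{lem:transfer}, $\sigma\mapsto\hat\sigma a_0$ is a natural isomorphism $\varphi\colon\Phi_f\to\Phi_g$.
It sends $o_f$ to $(q_La_0,b_0q_U)=(a,b)$.
Finally, $\widehat{\sigma\otimes\sigma'}=(\hat\sigma\otimes\hat\sigma')\delta$ and $\delta a_0=a_0\otimes a_0$.
Hence $\varphi(\sigma\otimes\sigma')=\varphi(\sigma)\otimes\varphi(\sigma')$.
\end{proof}

Under the hypothesis of Lemma~\ref{lem:tensoriso}, we identify $\Phi_f$ and $\Phi_g$ by a tensor isomorphism and denote both by $\Phi$.
Let $\Gamma$ be the group of tensor automorphisms of $\Phi$, and let $H$ and $K$ be the images of $W_f$ and $W_g$ in $\Gamma$.
Their orders are nonzero in $\k$.

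\begin{prp}\label{prp:group}
Assume that $\rank^gT_f\ne0$ and $\rank^fT_g\ne0$.
Then $\Gamma$ is finite, and
\[
\rank^fT_f=|H\backslash\Gamma/H|,\qquad
\rank^fT_g=\rank^gT_f=|H\backslash\Gamma/K|,\qquad
\rank^gT_g=|K\backslash\Gamma/K|.
\]
\end{prp}

\begin{proof}
The group $\Gamma$ permutes the bases of $\Phi(L_f)$, $\Phi(U_f)$, $\Phi(L_g)$, and $\Phi(U_g)$ given by Lemma~\ref{lem:points}.
An element that fixes all these vectors acts trivially on tensor products and, by naturality, on their direct summands.
So it is the identity, and $\Gamma$ is finite.

By Lemma~\ref{lem:tensoriso}, $\Gamma$ is transitive on $\Omega_{f_0}(f)$.
We claim that the stabilizer of $o_f$ is $H$.
It contains $H$, since $o_f$ is pulled back along $q$.
Conversely, let $\gamma$ fix $o_f$.
By Proposition~\ref{prp:sylow}(2), every element of $\Phi(M)^H$ has the form $q^*\sigma=\hat\sigma(q^*x^f)$ for a section $\sigma$ of $f^*M$.
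Since $\gamma$ is natural, it fixes $\Phi(M)^H$ pointwise for every $M\in\cU$.

Let $v$ be the tensor product, in some order, of all vectors of the four bases above.
It lies in $\Phi(M)$ for the corresponding tensor product $M\in\cU$.
Its translates under the elements of $\Gamma$ are pairwise distinct members of the product basis.
The vector $\sum_{t\in H}tv$ is $H$-invariant, and hence is fixed by $\gamma$.
It follows that $\gamma\in H$, as claimed.

Lemma~\ref{lem:points}(3) now shows that $\Phi(T_f)$ is the permutation module $\k[\Gamma/H]$.
By symmetry, $\Phi(T_g)\cong\k[\Gamma/K]$.
For $M\in\cU$, we have $\rank^fM=\dim\Phi(M)^H$ and $\rank^gM=\dim\Phi(M)^K$.
The formulas follow, since the orbit sums form a basis of the invariants of a permutation module.
\end{proof}

\subsection{The comparison theorem}

Taking $f=\xi_I$ and $g=\kappa_I$ in the following theorem gives Main result A.

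\begin{thm}\label{thm:main}
For diagrams $f$ and $g$ in $\bP$, the following are equivalent.
\begin{enumerate}
\item $\rank^fM=\rank^gM$ for all $M\in\md\k[\bP]$.
\item $\rank^fT_f=\rank^gT_f$ and $\rank^fT_g=\rank^gT_g$.
\item There are transfers from $f$ to $g$ and from $g$ to $f$.
\item The functors $\Theta_f$ and $\Theta_g$ on $\md\k[\bP]$ are naturally isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:transfer} gives (3)$\Rightarrow$(4), and (4)$\Rightarrow$(1)$\Rightarrow$(2) is clear.

Assume (2).
By Lemma~\ref{lem:test}(3), Proposition~\ref{prp:group} applies.
Let $\chi_H$ and $\chi_K$ be the complex permutation characters of $\Gamma$ on $\Gamma/H$ and $\Gamma/K$.
Their inner products count double cosets, so
\[
\|\chi_H-\chi_K\|^2=\rank^fT_f-\rank^gT_f-\rank^fT_g+\rank^gT_g=0.
\]
By Frobenius reciprocity, every class function on $\Gamma$ therefore has the same average over $H$ as over $K$.

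Let $N$ be a finite-dimensional $\k\Gamma$-module.
Since $|H|$ is nonzero in $\k$, the integer $\dim N^H$ is the average over $H$ of the Brauer character of $N$, or of its ordinary character if $p=0$ \cite[Chapter~18]{Ser}.
The same holds for $K$.
Extending the Brauer character by zero to a class function, we obtain $\dim N^H=\dim N^K$.

Put $e_H=|H|^{-1}\sum_{t\in H}t\in\k\Gamma$, and define $e_K$ likewise.
Then $\Hom_{\k\Gamma}(\k\Gamma e_H,N)\cong N^H$.
Letting $N$ run over the simple modules, we see that the projective modules $\k\Gamma e_H$ and $\k\Gamma e_K$ have isomorphic tops.
They are thus isomorphic, so there are
\[
\alpha\in e_K\k\Gamma e_H\quad\text{and}\quad\alpha'\in e_H\k\Gamma e_K\quad\text{with}\quad\alpha'\alpha=e_H.
\]
The algebra $\k\Gamma$ acts on $\Phi$ by natural transformations.
Write $o_f=(x,y)$.
The elements $\alpha x\in\Phi(L_f)$ and $y\alpha'\in D\Phi(U_f)$ are $K$-invariant.
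By Proposition~\ref{prp:sylow}(2), they are the pullbacks of some $a\in\Theta_g(L_f)$ and $b\in D\Theta_g(U_f)$.
For every $\eta\colon L_f\to U_f$, we have
\[
\pair b{\eta a}=\pair y{\alpha'\eta\alpha x}=\pair y{\eta\,e_Hx}=\pair y{\eta x}=\pair{y^f}{\eta x^f}.
\]
Thus $(a,b)$ is a transfer from $f$ to $g$.
Interchanging $f$ and $g$ proves (3).
\end{proof}

\begin{rmk}
The coverings and the group $\Gamma$ are needed only in the proof.
For $f\colon Z\to\bP$, we have $\dim T_f(u)\le|Z|^2$, and the structure maps of $T_f$ are matrices of zeros and ones.
Condition (2) can therefore be checked with a number of field operations that is polynomial in the sizes of $\bP$ and of the two domains.
Its validity depends on $\k$ only through $p$.
\end{rmk}

We next apply the theorem to essential covers, whose definition we recall from \cite[Definition~6.8]{AGL}.
A block matrix $\mathbf g=\left[\begin{smallmatrix}\mathbf g_1&0\\ \mathbf g_3&\mathbf g_2\end{smallmatrix}\right]$ of morphisms in the incidence category $\k[I^\xi]$ is an $I$-\emph{rank matrix} if, for all $M$ and with $N=\xi_I^*M$, the integer
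\begin{equation}\label{eq:matrix}
\rank N(\mathbf g)-\rank N(\mathbf g_1)-\rank N(\mathbf g_2)
\end{equation}
equals $\rank_I^\xi M$.
An order-preserving map $\omega\colon Z\to\bP$ is an \emph{essential cover} of $I$ relative to $\xi$ if $\omega=\xi_I\omega_I$ for some order-preserving $\omega_I$ that carries a matrix over $\k[Z]$ to an $I$-rank matrix.

\begin{cor}\label{cor:ess}
Let $\omega\colon Z\to\bP$ be an order-preserving map that factors through $\xi_I$, with $Z$ nonempty.
Let $\omega_1,\dots,\omega_n$ be its restrictions to the components of $Z$.
The following are equivalent.
\begin{enumerate}
\item $\omega$ is an essential cover of $I$ relative to $\xi$.
\item $\rank_I^\xi M=\min_j\rank^{\omega_j}M$ for all $M$.
\item For some $j$, the functions $\rank_I^\xi$ and $\rank^{\omega_j}$ agree on $T_I^\xi$ and on $T_{\omega_j}$.
\end{enumerate}
\end{cor}

\begin{proof}
The minimum in (2) is the largest $r$ such that $V_Z^r$ is a direct summand of $\omega^*M$.
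Thus (1)$\Rightarrow$(2) is the essential-cover theorem \cite[Theorem~6.11]{AGL}.

Assume (2).
If for every $j$ there were a module $M_j$ with $\rank^{\omega_j}M_j>\rank_I^\xi M_j$, then $\bigoplus_jM_j$ would violate (2).
Hence (3) holds.

Assume (3), and let $Z_j$ be the domain of $\omega_j$.
By Theorem~\ref{thm:main}, $\rank^{\omega_j}=\rank_I^\xi$.
By \cite[Theorem~6.5]{AGL}, applied to the total compression on $Z_j$, there is a block matrix over $\k[Z_j]$ for which \eqref{eq:matrix} equals $d_N(V_{Z_j})$ for every $N\in\md\k[Z_j]$.
Its image in $\k[I^\xi]$ is therefore an $I$-rank matrix, which proves (1).
\end{proof}

\section{Zigzag and tree covers}\label{sec:zigzag}

We determine when the generalized rank can be computed on a zigzag or a tree.
When it cannot, we construct a single pair of modules that all zigzags, or all trees, fail to distinguish.
Throughout this section, $S$ is a connected poset, and $\beta(S)$ is given by \eqref{eq:beta}.

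\subsection{Source graphs}

The following graph is a variant of the initial scaffold of \cite{DL}.

\begin{dfn}
A \emph{source graph} of $S$ is a multigraph $\cG$ on the set of sources of $S$, with edges labelled by the other elements of $S$, subject to the following condition.
For each $u$ that is not a source, there are $c(u)-1$ edges labelled $u$.
Their ends lie in $S_{<u}$, and they form a spanning tree on the set of components of $S_{<u}$.

For a downset $J$, we denote by $\cG_J$ the subgraph formed by the vertices in $J$ and the edges with labels in $J$.
\end{dfn}

Source graphs exist, since every component of $S_{<u}$ contains a source.

\begin{lem}\label{lem:graph}
The graph $\cG_J$ is connected for every connected downset $J$.
In particular, $\cG$ is connected.
We have $\beta(S)\ge0$, with equality if and only if $\cG$ is a tree.
\end{lem}

\begin{proof}
We use induction on $|J|$.
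Suppose that $J$ has a maximum $u$.
If $u$ is a source, there is nothing to prove.
Otherwise, the components of $S_{<u}$ are smaller connected downsets, and the edges labelled $u$ join their graphs.

If $J$ has no maximum, then the graphs of the downsets $\{v\mid v\le u\}$ with $u\in J$ are connected by induction.
They cover $\cG_J$, and they are nested for comparable elements $u$.
Hence $\cG_J$ is connected.

Finally, $\beta(S)$ is the number of edges of $\cG$ minus the number of vertices plus $1$.
\end{proof}

\subsection{Two obstructions}

\begin{lem}\label{lem:cycle}
If $\beta(S)>0$, then there is a morphism $\varepsilon\colon M\to V_S$ in $\md\k[S]$ that vanishes on every section of $M$, and such that $f^*\varepsilon$ has a right inverse for every diagram $f\colon Z\to S$ with $Z$ a tree.
\end{lem}

\begin{proof}
Choose a cycle in $\cG$, and let $J$ be the downset generated by its labels.
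Choose an edge $e$ of the cycle whose label $u$ is maximal in $J$.
Removing $e$ from the spanning tree at $u$ divides $S_{<u}$ into two unions of components.
Let $B$ be one of them.

For $v\le w$ in $J$, put $\theta(v,w)=1$ if $v\in B$ and $w=u$, and put $\theta(v,w)=0$ otherwise.
Since $u$ is maximal in $J$ and $B$ is a union of components of $S_{<u}$, we have $\theta(v,w')=\theta(v,w)+\theta(w,w')$ for $v\le w\le w'$ in $J$.
We can therefore define a module $M$ with value $\k^2$ on $J$ and $\k$ elsewhere, as follows.
Inside $J$, the structure maps are
\[
M_{w,v}(s,t)=(s+\theta(v,w)\,t,\ t).
\]
A structure map leaving $J$ is $(s,t)\mapsto t$, and those outside $J$ are identities.
Let $\varepsilon$ be the coordinate $t$.

A section with $t=1$ would give scalars $s_v$ with $s_w=s_v+\theta(v,w)$ for $v\le w$ in $J$.
These scalars would agree at the two ends of every edge of the cycle except $e$, and would differ at the ends of $e$.
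This is impossible, so $\varepsilon$ vanishes on all sections.

All structure maps of $M$ are surjective.
Along a tree, we can start with a vector having $t=1$ at one vertex and extend it edge by edge, taking images or choosing preimages.
This gives a right inverse of $f^*\varepsilon$.
\end{proof}

For zigzags we use the following theorem of Tucker \cite[Theorem~6]{Tuc}.
Suppose that a finite set cannot be listed so that each member of a given family of subsets is consecutive.
Then it contains three distinct elements such that any two of them are joined, in the bipartite incidence graph, by a path avoiding all members of the family that contain the third.

\begin{lem}\label{lem:triple}
If $\beta(S)=0$ and $S$ is not consecutive, then there is a morphism $\varepsilon\colon M\to V_S$ in $\md\k[S]$ that vanishes on every section of $M$, and such that $f^*\varepsilon$ has a right inverse for every diagram $f\colon Z\to S$ with $Z$ a zigzag.
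\end{lem}

\begin{proof}
In this proof, $\{i,j,l\}$ always denotes $\{1,2,3\}$.
Apply Tucker's theorem to the sets of sources below the elements of $S$.
We obtain sources $a_1,a_2,a_3$ such that $a_j$ and $a_l$ lie in one component of the downset $S_i=\{u\mid a_i\not\le u\}$.
By Lemma~\ref{lem:graph}, $\cG$ is a tree, and its path from $a_j$ to $a_l$ has all vertices and labels in $S_i$.
Let $m$ be the common vertex of these three paths.
Then $m\in S_1\cap S_2\cap S_3$, and the path from $m$ to $a_i$ has all vertices and labels in $S_j\cap S_l$.

For $u\in S$, consider the equivalence relation on $\{1,2,3\}$ generated by $j\sim l$ whenever $a_i\le u$.
If $u\notin\{a_1,a_2,a_3\}$, let $X(u)$ be the set of its classes.
Let $X(a_i)$ consist of the single class $\{j,l\}$.
Since the $a_i$ are sources, inclusion of classes makes $X$ a functor.
Let $M=\k X$, and let $\varepsilon$ be the sum of coefficients.

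On $S_j\cap S_l$, the element $i$ is equivalent only to itself.
Hence the coefficient of $\{i\}$ in a section of $M$ is preserved by all structure maps within $S_j\cap S_l$, where we read this coefficient as $0$ at $a_i$.
It is therefore $0$ at $m$.
As this holds for all three values of $i$, every section vanishes at $m$ and has mass $0$.

Let $f\colon Z\to S$ with $Z$ a zigzag; we may assume that $|Z|\ge2$.
Cut the path $Z$ at the vertices mapped to $\{a_1,a_2,a_3\}$.
On each resulting subpath only the two ends can be mapped to this set, so some $a_i$ is missed.
On this subpath, choose the class of $i$ at every vertex.
The choices agree where two subpaths meet, since $X(a_1)$, $X(a_2)$, and $X(a_3)$ are singletons.
We obtain a section of $f^*M$ of mass $1$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:zigzag}
For a connected poset $S$, the following are equivalent.
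\begin{enumerate}
\item There is a diagram $f\colon Z\to S$, with $Z$ a zigzag, such that $\rank^fM=d_M(V_S)$ for all $M\in\md\k[S]$.
\item If $f^*M\cong f^*M'$ for every diagram $f\colon Z\to S$ with $Z$ a zigzag, then $d_M(V_S)=d_{M'}(V_S)$.
\item $\beta(S)=\beta(S\op)=0$, and both $S$ and $S\op$ are consecutive.
\end{enumerate}
The same holds for trees in place of zigzags, with \textup{(3)} replaced by $\beta(S)=\beta(S\op)=0$.
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is clear.

Suppose that (3) fails.
Condition (2) is invariant under duality, so we may assume that the failure concerns $S$ rather than $S\op$.
Take $\varepsilon\colon M\to V_S$ from Lemma~\ref{lem:cycle} or Lemma~\ref{lem:triple}, and set $M'=\Ker\varepsilon\oplus V_S$.
Then $f^*M\cong f^*M'$ for all diagrams $f$ under consideration.
Any direct summand $V_S^r$ of $M$ is contained in $\Ker\varepsilon$, and is hence a direct summand of $\Ker\varepsilon$.
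Thus $d_M(V_S)<d_{M'}(V_S)$, and (2) fails.

Assume (3), first in the case of trees.
Let $Z_1$ be the poset of vertices and edges of the tree $\cG$, with each edge placed above its two ends.
Define $f_1\colon Z_1\to S$ by sending vertices to themselves and edges to their labels.
By Lemma~\ref{lem:graph}, $L_{f_1}=V_S$.
Hence every section of $f_1^*M$ is pulled back from a section of $M$.
Dually, there is a diagram $f_2\colon Z_2\to S$, with $Z_2$ a tree, such that every cosection of $f_2^*M$ is pulled back from $M$.

Join a vertex of $Z_1$ to a vertex of $Z_2$ by a zigzag that maps to a walk between their images in $S$.
This gives a diagram $f\colon Z\to S$ with $Z$ a tree.
Let $\sigma$ be a section and $\tau$ a cosection of $f^*M$.
Let $\sigma'$ be the section of $M$ that agrees with $\sigma$ on $Z_1$, and $\tau'$ the cosection of $M$ that agrees with $\tau$ on $Z_2$.
Evaluating first on $Z_1$ and then on $Z_2$, we get
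\[
\pair\tau\sigma=\pair\tau{f^*\sigma'}=\pair{\tau'}{\sigma'}.
\]
Hence $\rank^fM\le d_M(V_S)$.
The opposite inequality follows by restricting a decomposition of $M$.

In the case of zigzags, fix a listing of the sources which shows that $S$ is consecutive, and call a consecutive set of sources a block.
The sources in a connected downset form a block, since they are a union of blocks linked by inclusions.
Thus the components of $S_{<u}$ divide the block of sources below $u$ into blocks.
Choose the edges labelled $u$ so that they join the adjacent ends of neighbouring blocks.
Then every edge of the tree $\cG$ joins two adjacent sources, so $\cG$ is a path and $Z_1$ is a zigzag.
The same applies to $Z_2$.
Joining an end of $Z_1$ to an end of $Z_2$ makes $Z$ a zigzag.
\end{proof}

The next corollary completes the proof of Main result B.
Its first part applies to $\tot$ and to the source-sink compression, for which $I^\xi$ is the full subposet of minimal and maximal elements of $I$.

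\begin{cor}\label{cor:zigzag}
Assume that $\xi_I$ is the inclusion of a full subposet $S$ of $\bP$.
Then $I$ has an essential cover relative to $\xi$ whose domain is a zigzag (resp.\ a tree) if and only if $S$ satisfies the corresponding condition \textup{(3)} of Theorem~\ref{thm:zigzag}.

For $\xi=\tot$, this holds if and only if $\rank_I^\tot M$ is determined by the isomorphism classes of the restrictions of $M$ to all zigzags (resp.\ trees) in $\bP$.
\end{cor}

\begin{proof}
Since $S$ is full, every $S$-module is the restriction of its left Kan extension to $\bP$.
By Corollary~\ref{cor:ess}, the existence of the required essential cover is therefore condition (1) of Theorem~\ref{thm:zigzag}.

Let $S=I$.
If the cover exists, then the restriction along it determines $\rank_I^\tot M$.
Otherwise, take two $I$-modules violating condition (2) of the theorem, and extend them by zero to $\bP$.
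Along a zigzag (resp.\ a tree) $f$ in $\bP$, each of them restricts to a direct sum over the components of $f^{-1}(I)$.
These components are zigzags (resp.\ trees) mapping to $I$.
So the two restrictions are isomorphic, although the total $I$-ranks differ.
\end{proof}

\section{Examples}\label{sec:examples}

We first show that the finite groups in the proof of Theorem~\ref{thm:main} account for actual coincidences between compression systems.
We then apply Theorem~\ref{thm:zigzag} to 3D-grids.

\begin{exm}\label{exm:gassmann}
Let $\bP$ have two minimal and three maximal elements, with each minimal element below each maximal one.
Its fundamental group is free of rank $2$.
Fix a surjection from this group onto a finite group $G$.
For a subgroup $H$, let $f_H\colon Z_H\to\bP$ be the covering with fibre $G/H$.
Using $f_H$ for the interval $\bP$ and inclusions for all other intervals gives a compression system.

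For a covering $f$, both $X_f(u)$ and $Y_f(u)$ are identified with the fibre over $u$, and $\Delta_f=\{(z,z')\mid z\le z'\}$.
Hence $T_{f_H}$ is the linearized covering $\k[G/H]$.
By Subsection~\ref{ssec:sets}, $\rank^{f_K}T_{f_H}$ is the number of $K$-orbits in $G/H$ whose size is nonzero in $\k$.

(1) Let $G$ be the symmetric group on three letters, let $|H|=2$, and let $K=G$.
Then $f_K$ is the identity of $\bP$, and both ranks equal $1$ on $T_{f_K}=V_\bP$.
The $H$-orbits in $G/H$ have sizes $1$ and $2$, while the single $K$-orbit has size $3$.
So the ranks agree on $T_{f_H}$ exactly when $p=2$.
The threefold covering $f_H$ thus computes the generalized rank of all modules, and is an essential cover relative to $\tot$, in characteristic $2$ and in no other characteristic.

(2) Let $p=0$ and $G=\mathrm{GL}_3(\mathbb F_2)$.
Let $H$ and $K$ be the stabilizers of a point and of a line in the Fano plane.
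This is a classical Gassmann pair; see \cite{Per}.
Each of $H$ and $K$ has two orbits on points and two orbits on lines.
All four ranks in Theorem~\ref{thm:main}(2) therefore equal $2$, and the two compression systems give the same interval replacement of every module.

No chain of essential covers between compression systems links these two.
For a diagram $h$ in $\bP$, let $G_h$ be the image in $G$ of the fundamental group of its domain, defined up to conjugacy.
Suppose that $h$ factors through $h'$ and that $\rank^h=\rank^{h'}$.
With compatible base points, $G_h\subseteq G_{h'}$.
Evaluating both ranks on $\k[G/G_h]$ shows that the two groups have equally many orbits on $G/G_h$, and hence the same orbits.
So $G_{h'}$ fixes the trivial coset, and $G_h=G_{h'}$.
The conjugacy class of $G_h$ is thus constant along any such chain, but $H$ and $K$ are not conjugate.
\end{exm}

\begin{exm}\label{exm:grids}
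(1) Let $I$ be the cube $\{0,1\}^3$ with its minimum removed.
The function $c$ is $0$ at the three sources, $2$ at their three pairwise joins, and $1$ at the maximum.
Hence $\beta(I)=1$.
Every grid with at least three nontrivial factors contains an interval isomorphic to $I$.
On such a grid, the generalized rank invariant is therefore not determined by the restrictions to all trees.
In particular, the zigzag formula of \cite{DKM} has no analogue there.

(2) In $\{0,1,2\}^3$, let $I$ consist of $(1,1,1)$ and the twelve points having exactly one coordinate equal to $2$.
This interval has four sources, and $c=2$ at each of its three maximal elements.
In $I\op$ there are three sources, and $c=3$ at $(1,1,1)$.
All other values of $c$ are $1$, so $\beta(I)=\beta(I\op)=0$.
The sources below each maximal element are $(1,1,1)$ and one of the other three sources.
Since $(1,1,1)$ cannot have three neighbours in a list, $I$ is not consecutive.
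Its generalized rank can thus be computed on a tree, but it is not determined by the barcodes of all zigzags.
\end{exm}

\end{document}
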